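\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\qq}{{\mathfrak q}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calD}{{\mathcal D}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calV}{{\mathcal V}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Less}{Less}
\DeclareMathOperator{\Mult}{Mult}
\DeclareMathOperator{\Pole}{Pole}
\DeclareMathOperator{\Near}{Near}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
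\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\newtheorem{notation}[theorem]{\bf Notation}
\newtheorem{notationassumptions}[theorem]{\bf Notation and Assumptions}
\numberwithin{equation}{section}

\title[Universal definitions over real function fields]{On universal definitions of polynomial rings and rings of integral functions over real function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Daans and Dittmann proved that rings of $\calS$-integers are universally definable in function fields over global fields and over non-archimedean local fields. We treat the real constant field and obtain the results below. All definitions may use parameters.
\begin{enumerate}
\item The ring $\R[t]$ is universally definable over $\R(t)$. In other words, the rational functions that are not polynomials form a Diophantine set.
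\item If $K$ is a formally real function field in one variable over $\R$ and $\calS$ is a finite set of real primes of $K$, then the ring $O_{K,\calS}$ is universally definable over $K$.
\item The same is true of every closed subset of $O_{K,\calS}^{\ell}$. An additive subgroup of $O_{K,\calS}^{\ell}$ is universally definable over $K$ if and only if it is closed.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}
In 2016 Jochen Koenigsmann published a proof that the rational numbers which are not integers form a Diophantine set (\cite{Koe}). His theorem grew out of attempts to carry the negative solution of Hilbert's Tenth Problem from $\Z$ to $\Q$, and it raised a question that makes sense for any integral domain: can one certify that a fraction lies outside the ring by solving a fixed equation in the fraction field? We begin with the relevant terminology.

\begin{definition}
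Let $K$ be a field. A set $A\subseteq K^{\ell}$ is \emph{Diophantine} over $K$ if there is a polynomial $H(\bar T,\bar Y)$ with coefficients in $K$ such that
\[
A=\{\bar f\in K^{\ell}~|~\exists y_1,\ldots,y_m\in K: H(\bar f,\bar y)=0\}.
\]
The set $A$ is \emph{universally definable} over $K$ if $K^{\ell}\setminus A$ is Diophantine over $K$.
\end{definition}

Jennifer Park extended Koenigsmann's theorem to number fields (\cite{Park}), Kirsten Eisentr\"ager and Travis Morrison to global function fields of odd characteristic (\cite{EM}), and Nicolas Daans to all global fields (\cite{Daans}). Daans and Philip Dittmann then showed in \cite{DD} that rings of $\calS$-integers are universally definable in one-variable function fields over many constant fields $k$. In particular, $k[t]$ is universally definable over $k(t)$ whenever $k$ is a global field or a non-archimedean local field. Their theorems do not cover $k=\R$. Jan Denef settled Hilbert's Tenth Problem for $\R(t)$ as early as 1978 (\cite{Den}), but to our knowledge the following question has remained open.

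\begin{question}\label{question}
Is $\R[t]$ universally definable over $\R(t)$?
\end{question}

There is a specific reason why the real case is different. The definitions in \cite{DD} exhibit a prime at which the given element has a pole. They do so through a uniform existential definition of valuation rings by Pfister forms (see also \cite{BDD}), together with a reciprocity law. However, the only pole of $1/(t^2+1)$ has residue field $\C$, and over the completion at that prime every quadratic form in three or more variables is isotropic. So this pole cannot be detected by the local anisotropy of such a form.

We answer Question \ref{question} affirmatively without ever locating the offending pole. Instead we bound the order of the \emph{permitted} poles. The candidates are then confined to a finite-dimensional space, and we separate the given function from that space by its approximate values at many real points. The argument applies to any finite set $\calS$ of real primes of a real function field, and to any closed subset of $O_{K,\calS}^{\ell}$ (see Theorem \ref{thm:main}). Degree bounds, sums of squares and evaluation were used together by Denef in \cite{DenZT} and by Karim Zahidi in \cite{Zah} to identify elements of polynomial rings. Over a field the work lies in making both the bound on the order and the number of evaluation points into variables of a single equation.

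In Section \ref{sec:basic} we assemble Diophantine definitions of values, of integers and of multiples of points on elliptic curves. The methods there are those of Denef in \cite{Den}, which Laurent Moret-Bailly extended to all real function fields in \cite{MB}. We include proofs of the exact statements we need. In Section \ref{sec:near} we use Kronecker's approximation theorem to prescribe, by one Diophantine condition, the approximate values of a function at arbitrarily many points (see Proposition \ref{prop:near}).

The bound on the order of a pole comes from multiples of a point on an elliptic curve that is very close to a nodal cubic. This curve depends on an unknown of our equations, so we have to control its rational points for \emph{every} value of the unknown. We do this in Section \ref{sec:rigid}, by passing the unknown through a rational function with algebraically independent coefficients (see Theorem \ref{thm:rigid}). The closest earlier result we know is due to Douglas Ulmer (\cite{Ulmer}): a very general elliptic curve over $\C(t)$ of height at least three has no non-zero points over any finite rational extension. Our proof differentiates with respect to the generic coefficients, in the spirit of Herbert Clemens (\cite{Cle}), and pulls back regular $2$-forms, as David Mumford did in \cite{Mum}.

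In Section \ref{sec:pole} we derive the bound on the order (see Theorem \ref{thm:pole}), and in Section \ref{sec:main} we prove the results listed in the abstract. Our equations have transcendental real coefficients, and we do not know whether these can be avoided. We make no claim about sets $\calS$ that contain a non-real prime.

\section{Real Function Fields, Primes and Rings}
In all that follows $K$ is a formally real function field in one variable over $\R$. Thus $K=\R(X)$ for a smooth projective geometrically integral curve $X$, and $X(\R)$ is a non-empty finite union of circles. A prime $\pp$ of $K$ is a closed point of $X$. We write $\ord_{\pp}$ for its order function and $O_{\pp}$ for its valuation ring. A prime is \emph{real} if its residue field is $\R$, so the real primes are the points of $X(\R)$. Each $f\in K$ gives a continuous map $X(\R)\to\PP^1(\R)$, whose value at $\pp$ we denote by $f(\pp)$. The degree of a function is the degree of its divisor of poles.

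For a finite set $\calS$ of primes and an integer $d\geq 0$ we put
\begin{align*}
O_{K,\calS}&=\{f\in K~|~\ord_{\pp}f\geq 0 \mbox{ for all }\pp\notin\calS\},\\
L_d&=\{f\in O_{K,\calS}~|~\ord_{\pp}f\geq -d\mbox{ for all }\pp\in\calS\}.
\end{align*}
Each $L_d$ is a finite-dimensional real vector space, and $O_{K,\calS}$ is the union of these spaces. We call a set $A\subseteq O_{K,\calS}^{\ell}$ \emph{closed} if for every $d$ the set $A\cap L_d^{\ell}$ is closed in the Euclidean topology of $L_d^{\ell}$. When $K=\R(t)$ and $\calS$ consists of the pole of $t$, we have $O_{K,\calS}=\R[t]$, and $L_d$ is the space of polynomials of degree at most $d$.

Projections, finite unions and finite intersections of Diophantine sets are Diophantine. (For intersections, add the squares of the equations.) The condition $f\neq 0$ is Diophantine too. We use these facts without further comment.

\section{Diophantine Definitions of Values, Integers and Multiples of Points}
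\label{sec:basic}

\subsection{Constants, Inequalities and Values}
We write $f\succeq 0$ if $f(\pp)\geq 0$ at every real prime where $f$ is finite.

\begin{lemma}\label{le:constants}
The set $\R$ and the relation $f\succeq 0$ are Diophantine over $K$. In particular, so are strict and weak inequalities between real constants.
\end{lemma}
\begin{proof}
Take an odd $N$ such that the curve $x^N+y^N=1$ has larger genus than $X$. By the Riemann--Hurwitz formula all its $K$-points are constant, and every real number is the first coordinate of such a point. For the second assertion we use the theorem of Witt (\cite{Witt}) that $f\succeq 0$ if and only if $f$ is a sum of two squares in $K$.
\end{proof}

\begin{notation}
For $f,h\in K$ let $\Less(f,h)$ mean that at every real prime where $h$ vanishes, $f$ is finite and has absolute value less than $1$.
\end{notation}

\begin{lemma}\label{le:less}
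The relation $\Less$ is Diophantine over $K$.
\end{lemma}
\begin{proof}
We show that $\Less(f,h)$ holds if and only if there are real numbers $0\leq r<1$ and $M\geq 0$ with
\begin{equation}\label{eq:less}
r+Mh^2(1+f^2)-f^2\succeq 0.
\end{equation}
Assume \eqref{eq:less}, and let $\qq$ be a real zero of $h$. On a punctured neighborhood of $\qq$ we have $Mh^2\leq 1/2$, and therefore $f^2\leq 2r+1$. So $f$ is finite at $\qq$, and evaluating \eqref{eq:less} gives $f(\qq)^2\leq r$.

Conversely, assume $\Less(f,h)$. The real zeros of $h$ form a compact set, so for some $0\le r<1$ they all lie in the open set where $f^2<r$. The complement of this open set is compact, and on it $h^2\geq 1/M$ for some $M>0$. With these choices \eqref{eq:less} holds.
\end{proof}

\begin{corollary}\label{cor:values}
Fix a real prime $\pp$ and an integer $j$. The condition $\ord_{\pp}f\geq j$ is Diophantine over $K$. So is the set $\{(f,a)\in K\times\R~|~f(\pp)=a\}$.
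\end{corollary}
\begin{proof}
By the Riemann--Roch theorem there is a function $h$ whose only zero is $\pp$. Then $f\in O_{\pp}$ if and only if $\Less(cf,h)$ holds for some non-zero $c\in\R$. Dividing by a fixed power of a uniformizer gives the first assertion. Applying it to $f-a$ with $j=1$ gives the second.
\end{proof}

We stress that $j$ is fixed in this corollary. A substitute in which $j$ varies is the goal of Sections \ref{sec:rigid} and \ref{sec:pole}.

\subsection{Integers and Multiples of Points}

\begin{notation}\hfill
\begin{itemize}
\item Let $F\in\R[x]$ be a monic separable cubic, and let $E$ be the elliptic curve $y^2=F(x)$, with invariant differential $\omega=dx/y$.
\item For $n\neq 0$ let $\xi_n\in\R(x)$ be the function satisfying $x(nQ)=\xi_n(x(Q))$ on $E$.
\item Call $w\in K\setminus\R$ \emph{admissible} for $E$ if $F(w)$ is not a square in $K$ and has a finite positive value at some real prime. For example, any function with a simple pole at a real prime is admissible.
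\end{itemize}
\end{notation}

\begin{proposition}[Compare \cite{Den} and \cite{MB}]\label{prop:multiples}
The set $\Z$ is Diophantine over $K$. If $w$ is admissible for $E$, then the set $\{(n,\xi_{2n}(w))~|~n\in\Z_{>0}\}$ is Diophantine over $K$.
\end{proposition}
\begin{proof}
Fix an admissible $w$ and let $K'=K(\rho)$, where $\rho^2=F(w)$. The field $K'$ has a real prime, so it is the function field of a smooth projective geometrically integral real curve $X'$, say of genus $g'$. The point $P=(w,\rho)$ is a non-constant morphism $X'\to E$, say of degree $e$.

Choose a set $\mathcal Q$ of $2g'+1$ real primes $\qq$ of $K$ such that $w(\qq)$ is finite, $F(w(\qq))>0$, the function $w-w(\qq)$ is a uniformizer at $\qq$, and $w(\qq)$ is not the $x$-coordinate of a torsion point. This is possible because the first two conditions hold on a non-empty open set and the others exclude countably many primes. Let $\Mult(\lambda,x)$ say that $\lambda\in\R$ and that there is $y\in K$ with $F(w)y^2=F(x)$ such that for all $\qq\in\mathcal Q$
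\begin{equation}\label{eq:jet}
x,y\in O_{\qq},\qquad y(\qq)\neq 0,\qquad
\ord_{\qq}\bigl(x-x(\qq)-\lambda y(\qq)(w-w(\qq))\bigr)\geq 2.
\end{equation}
This relation is Diophantine by Corollary \ref{cor:values}.

Suppose that it holds, and put $Q=(x,\rho y)\in E(K')$. The regular differential
\[
Q^*\omega-\lambda P^*\omega=\frac{dx-\lambda y\,dw}{\rho y}
\]
on $X'$ vanishes at all primes above $\mathcal Q$. It has more than $2g'-2$ zeros, so $Q^*\omega=\lambda P^*\omega$. Let $\Lambda$ be the period lattice of $\omega$. The periods of $P^*\omega$ include $e\Lambda$, while those of $Q^*\omega$ lie in $\Lambda$. Hence $e\lambda\Lambda\subseteq\Lambda$, and since $\lambda$ is real, $e\lambda\in\Z$.

On the other hand, let $n$ be a non-zero integer. The non-trivial automorphism of $K'/K$ sends $nP$ to $-nP$, so $nP=(\xi_n(w),\rho y)$ for some $y\in K$. The values of $nP$ above $\mathcal Q$ are not torsion points, and $(nP)^*\omega=nP^*\omega$. Therefore $\Mult(n,\xi_n(w))$ holds. It follows that
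\[
\Z=\{e\lambda+j~|~j\in\{0,\ldots,2e-1\},\ \exists x\in K:\Mult(\lambda,x)\},
\]
and so $\Z$ is Diophantine.

Finally, suppose that $\Mult(n,x)$ holds with $n\in\Z_{>0}$. Then $(Q-nP)^*\omega=0$, so $Q-nP$ is a constant point, lying in $E(\R)$. The non-trivial automorphism of $K'/K$ both fixes and negates this point. Thus $2Q=2nP$, and $\xi_2(x)=\xi_{2n}(w)$. The required set therefore consists of the pairs $(n,\xi_2(x))$ with $n\in\Z_{>0}$ and $\Mult(n,x)$.
\end{proof}

\begin{corollary}\label{cor:constantmultiples}
If $P_0\in E(\R)$ has infinite order, then $\{(n,x(2nP_0))~|~n\in\Z_{>0}\}$ is Diophantine over $K$.
\end{corollary}
\begin{proof}
By weak approximation choose $w$ with a simple pole at one real prime and with the value $x(P_0)$ at another real prime $\qq$. Now evaluate $\xi_{2n}(w)$ at $\qq$.
\end{proof}

Because real coefficients are allowed, we will not have to check that the sets of integers we use are computably enumerable.

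\begin{corollary}\label{cor:oracle}
Every subset of $\Z_{>0}^r$ is Diophantine over $K$.
\end{corollary}
\begin{proof}
Using a polynomial pairing function we may assume that $r=1$. Given $J\subseteq\Z_{>0}$, put $\gamma=\sum_{a\in J}4^{-a}$. A positive integer $a$ lies in $J$ if and only if $4m+1\leq 4^a\gamma<4m+2$ for some $m\in\Z$. The relation $b=4^a$ is Diophantine over $\Z$ by Matiyasevich's theorem (see \cite{Mat}), and hence over $K$ by Proposition \ref{prop:multiples}.
\end{proof}

\section{Prescribing Approximate Values at Arbitrarily Many Real Primes}
\label{sec:near}
Corollary \ref{cor:values} lets a formula inspect a function at a fixed number of primes. In this section we remove the bound on that number, at the cost of an arbitrarily small error in the values.

\begin{proposition}\label{prop:near}
There are finite sets $T_N\subset X(\R)$ and functions $g_m\in K$, indexed by positive integers $N$ and $m$, with the following properties.
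\begin{enumerate}
\item As $N$ runs over the prime numbers, the sets $T_N$ are pairwise disjoint and their sizes tend to infinity.
\item For each $N$, all the $g_m$ are finite on $T_N$, and the vectors $(g_m(\qq))_{\qq\in T_N}$ are dense in $[-1,\infty)^{T_N}$.
\item The following relation $\Near(f,N,m,r,e)$ between $f\in K$ and $N,m,r,e\in\Z_{>0}$ is Diophantine over $K$:
\[
\mbox{for all }\qq\in T_N,\quad f\in O_{\qq}\ \mbox{ and }\ |f(\qq)+r-g_m(\qq)|<1/e.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We use the curve $E: y^2=x^3+1$. The topological group $E(\R)$ is isomorphic to $\R/\Z$, and $x$ maps its non-zero points onto $[-1,\infty)$.

Removing a non-real prime from $X$ leaves an affine curve. Let $u_1,\ldots,u_j$ generate its coordinate ring. These functions are finite on $X(\R)$ and separate its points. If $u$ is a non-constant real linear combination of them, then for every sufficiently large real $c$ the function $u+c$ is positive on $X(\R)$ and admissible for $E$. Indeed, for large $c$ the number $-1-c$ is not a critical value of $u$, so $(u+c)^3+1$ has a simple zero and is not a square.

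Fix one such function $w_1=u+c$, put $h_N=1/\xi_{2N}(w_1)$, and let $T_N$ be the set of real zeros of $h_N$. Thus $\qq\in T_N$ if and only if $w_1(\qq)$ is the $x$-coordinate of a point killed by $2N$. A positive number is not the $x$-coordinate of a point of order $2$, so distinct prime numbers $N$ give disjoint sets. The image $w_1(X(\R))$ contains the $x$-coordinates of an arc of $E(\R)$, and the number of points of that arc killed by $2N$ tends to infinity. This proves (1).

The set $T=\bigcup_NT_N$ is countable, so some real linear combination $u'$ of $u_1,\ldots,u_j$ is injective on $T$. For large $c$ put $w_2=u'+c$, and for $\qq\in T$ pick $Q_{\qq}\in E(\R)$ with $x(Q_{\qq})=w_2(\qq)$. By Lemma \ref{le:independent} in the Appendix, each non-trivial integer relation among the $Q_{\qq}$ can hold for only finitely many $c$. There are countably many relations, so we may choose $c$ such that none of them holds.

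Put $g_m=\xi_{2m}(w_2)$, so that $g_m(\qq)=x(2mQ_{\qq})$ for $\qq\in T$. Kronecker's theorem (\cite[Theorem 442]{HW}) says that if the coordinates of an element of $(\R/\Z)^n$ satisfy no non-trivial integer relation, then its positive multiples are dense. Applied to $(2Q_{\qq})_{\qq\in T_N}$, it gives (2).

By Proposition \ref{prop:multiples} the graphs of $N\mapsto h_N$ and $m\mapsto g_m$ are Diophantine. Since $\Near(f,N,m,r,e)$ is equivalent to $\Less(e(f+r-g_m),h_N)$, Lemma \ref{le:less} gives (3).
\end{proof}

\section{Points on an Elliptic Curve after a Generic Substitution}
\label{sec:rigid}
This section is purely algebraic. We construct a family of elliptic curves, depending on an arbitrary non-constant function $v$, in which no member acquires unexpected points.

\begin{notationassumptions}\label{not:rigid}\hfill
\begin{itemize}
\item Let $t\in K$ be non-constant, and let $\tau=4t/(1-t)^2$.
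\item Let $K_{\C}=K\otimes_{\R}\C$ be the function field of $X_{\C}$.
\item Let $k\subset\C$ be a countable algebraically closed field over which $X$ and $t$ are defined. Let $X_k$ be the corresponding curve, and let $K_0=k(X_k)\subset K_{\C}$.
\item Let $U$ be a variable, and let $E_U$ be the curve over $K_0(U)$ given by
\begin{equation}\label{eq:curve}
y^2=x^2(x+1)+U^{12}(x-\tau).
\end{equation}
It is an elliptic curve by Lemma \ref{le:forms} in the Appendix.
\item Call $B=p/q\in\C(V)$ \emph{generic of degree} $\delta$ if $p,q\in\C[V]$ have degree $\delta$ and their $2\delta+2$ coefficients are algebraically independent over $k$. Such $p$ and $q$ are coprime. Since $k$ is countable, they can be chosen in $\R[V]$.
\end{itemize}
\end{notationassumptions}

\begin{theorem}\label{thm:rigid}
Let $B$ be generic of sufficiently large degree. Then for every $v\in K_{\C}\setminus\C$ the element $s=B(v)$ has the following properties.
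\begin{enumerate}
\item It is transcendental over $K_0$, and $K_0(s)$ is algebraically closed in $K_{\C}$.
\item If $x,y\in K_{\C}$ satisfy $y^2=x^2(x+1)+s^{12}(x-\tau)$, then $x\in K_0(s)$.
\end{enumerate}
\end{theorem}

We prove three lemmas first. Each of them measures how a function on $X_{\C}$ moves when its complex coefficients are varied.

\subsection{Differentiating the Constants}
Let $\calD$ be the space of derivations of $\C$ that vanish on $k$. The field $K_{\C}$ is the fraction field of $K_0\otimes_k\C$, so each $\partial\in\calD$ extends uniquely to a derivation of $K_{\C}$ that vanishes on $K_0$. This extension preserves every local ring of $X_{\C}$, because each of these rings is a localization of $\calO(W)\otimes_k\C$ for an affine open set $W\subset X_k$.

Let $f\in K_{\C}\setminus\C$, viewed as a map $X_{\C}\to\PP^1$. Then $\partial f$ is regular wherever $f$ is, and $\partial(1/f)=-\partial f/f^2$ is regular wherever $1/f$ is. So $\partial f$ defines a global section of $f^*T_{\PP^1}$, which we denote by $[\partial f]$. If $f=f_1/f_0$, where $f_0$ and $f_1$ are sections of a line bundle $\calM$ without common zeros, then $f^*T_{\PP^1}\cong\calM^2$ and $[\partial f]$ corresponds to $f_0^2\,\partial f$. We say that a section \emph{vanishes on} an effective divisor $\Delta$ if it is zero or its divisor is at least $\Delta$.

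\begin{lemma}\label{le:many}
Let $s\in K_{\C}\setminus\C$ be transcendental over $K_0$, and suppose that $K_0(s)$ is not algebraically closed in $K_{\C}$. Then there is an effective divisor $\Delta$ on $X_{\C}$ with $\deg\Delta\geq\deg s$ such that $[\partial s]$ vanishes on $\Delta$ for all $\partial\in\calD$.
\end{lemma}
\begin{proof}
Let $K_1\subset K_{\C}$ be an extension of $K_0(s)$ of finite degree $n\geq 2$. Choose a smooth projective surface $Y$ over $k$ with function field $K_1$, on which the inclusions of $K_0$ and $k(s)$ give morphisms $\pi:Y\to X_k$ and $\mu:Y\to\PP^1$. Since $Y$ is projective, the inclusion $K_1\subset K_{\C}$ extends to a morphism $\sigma:X_{\C}\to Y$ over $X_k$. Equivalently, it gives a section of $Y_{\C}\to X_{\C}$. Let $C$ be the image of this section. Its conormal bundle is $\sigma^*\Omega_{Y/X_k}$, so the dual $\calN$ of that sheaf is a line bundle of degree $C^2$.

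For $\partial\in\calD$, the rule $\varphi\mapsto\partial(\sigma^*\varphi)$ is a derivation from $\calO_Y$ to $\sigma_*\calO_{X_{\C}}$ that kills the functions coming from $X_k$. It therefore defines a global section $\nu_{\partial}$ of $\calN$. The differential of $\mu$ gives a homomorphism of line bundles
\[
\calN\longrightarrow s^*T_{\PP^1}
\]
that sends $\nu_{\partial}$ to $[\partial s]$. It is non-zero, since $\sigma$ maps the generic point of $X_{\C}$ to the generic point of $Y$, and $ds$ generates $\Omega_{K_1/K_0}$. Let $\Delta$ be its divisor of zeros. Every $[\partial s]$ vanishes on $\Delta$, and $\deg\Delta=2\deg s-C^2$.

Let $G_1$ and $G_2$ be fibers of $\pi$ and $\mu$ on $Y_{\C}$. Then $G_1^2=G_2^2=0$ and $G_1\cdot G_2=n$, while $C\cdot G_1=1$ and $C\cdot G_2=\deg s$. Lemma \ref{le:hodge} gives $C^2\leq (2/n)\deg s\leq\deg s$. Hence $\deg\Delta\geq\deg s$.
\end{proof}

\begin{lemma}\label{le:few}
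Let $B=p/q$ be generic of degree $\delta\geq 2$, let $v\in K_{\C}\setminus\C$, and let $s=B(v)$. If $\Delta$ is an effective divisor on which $[\partial s]$ vanishes for all $\partial\in\calD$, then $\deg\Delta\leq 3\deg v$.
\end{lemma}
\begin{proof}
Put $e=\deg v$ and suppose that $\deg\Delta>3e$. Write $v=v_1/v_0$, where $v_0,v_1$ are sections without common zeros of a line bundle $\calM$ of degree $e$. Then $s$ is the quotient of the sections $v_0^{\delta}p(v)$ and $v_0^{\delta}q(v)$ of $\calM^{\delta}$, and these have no common zeros either. Let $p^{\partial},q^{\partial}$ be obtained by applying $\partial$ to the coefficients. By the chain rule,
\begin{equation}\label{eq:chain}
q(v)^2\,\partial s=(qp^{\partial}-pq^{\partial})(v)+(qp'-pq')(v)\,\partial v.
\end{equation}
The polynomial $qp'-pq'$ has degree at most $2\delta-2$, so $w=v_0^{2\delta-2}(qp'-pq')(v)$ is a global section of $\calM^{2\delta-2}$.

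On pairs of polynomials of degree at most $\delta$, the linear map $(p_1,q_1)\mapsto qp_1-pq_1$ has a one-dimensional kernel, because $p$ and $q$ are coprime. So its image consists of all polynomials of degree at most $2\delta$. The coefficients of $p$ and $q$ are algebraically independent over $k$, so the pair $(p^{\partial},q^{\partial})$ can be prescribed at will. Hence for $i=0,\ldots,2\delta$ there is $\partial_i\in\calD$ with $qp^{\partial_i}-pq^{\partial_i}=V^i$. Put $a_i=[\partial_iv]\in H^0(\calM^2)$ and $b_i=[\partial_is]\in H^0(\calM^{2\delta})$. Multiplying \eqref{eq:chain} by $v_0^{2\delta}$ we get
\begin{equation}\label{eq:bi}
b_i=v_0^{2\delta-i}v_1^i+wa_i.
\end{equation}

The section $w$ has no zero in the support of $\Delta$. Otherwise the cases $i=0$ and $i=2\delta$ of \eqref{eq:bi} would produce a common zero of $v_0$ and $v_1$. Next, for $i<2\delta$,
\[
v_0b_{i+1}-v_1b_i=w\,(v_0a_{i+1}-v_1a_i).
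\]
Thus $v_0a_{i+1}-v_1a_i$ vanishes on $\Delta$. It is a section of a line bundle of degree $3e<\deg\Delta$, so it is zero.

In particular $v_0^3a_3=v_1^3a_0$. It follows that $a_0$ vanishes on the divisor of $v_0^3$, which has degree $3e$. As $\calM^2$ has degree $2e$, we get $a_0=0$, and then $a_i=0$ for all $i$. Now $b_0=v_0^{2\delta}$ and $b_{2\delta}=v_1^{2\delta}$ have no common zero. This contradicts $\Delta\neq 0$.
\end{proof}

\begin{lemma}\label{le:bounded}
Let $K_0(U,x,y)$ be the function field of the surface \eqref{eq:curve} over $K_0$. There is a constant $c_0$ such that $\deg\iota(U)\leq c_0$ for every $K_0$-embedding $\iota:K_0(U,x,y)\to K_{\C}$.
\end{lemma}
\begin{proof}
Let $\calE$ be a smooth projective model of this surface. By Lemma \ref{le:forms}, the $2$-forms $\eta=dx\wedge dU/y$ and $U\eta$ are regular on $\calE$. Choose an integral projective $X_k$-scheme $\pi:\calV\to X_k$ with generic fiber $\calE$. For some effective divisor $D$ on $X_k$, both forms extend to global sections of $\Omega^2_{\calV/X_k}\otimes\pi^*\calO(D)$. We show that $c_0=\deg D$ works.

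An embedding $\iota$ extends to a morphism $\sigma:X_{\C}\to\calV$ over $X_k$. As in the proof of Lemma \ref{le:many}, each $\partial\in\calD$ defines a homomorphism $\sigma^*\Omega_{\calV/X_k}\to\calO_{X_{\C}}$. So a pair $\partial,\partial'\in\calD$ defines a homomorphism $\sigma^*\Omega^2_{\calV/X_k}\to\calO_{X_{\C}}$. Let $\psi\in K_{\C}$ be the resulting image of $\eta$. The image of $U\eta$ is $\iota(U)\psi$, and both $\psi$ and $\iota(U)\psi$ lie in $H^0(X_{\C},\calO(D))$.

In characteristic zero the image of $\eta$ in $\Omega^2_{K_{\C}/K_0}$ is non-zero. If $(c_i)$ is a transcendence basis of $\C/k$, then the $dc_i$ form a basis of $\Omega_{K_{\C}/K_0}$. So this image has a non-zero coefficient at some $dc_i\wedge dc_j$. Taking $\partial=\partial/\partial c_i$ and $\partial'=\partial/\partial c_j$, we obtain $\psi\neq 0$. Then $\iota(U)$ is a quotient of two sections of $\calO(D)$, and its degree is at most $\deg D$.
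\end{proof}

\subsection{Proof of Theorem \ref{thm:rigid}}
Let $B$ have degree $\delta>\max(3,c_0)$. Then $\deg s=\delta\deg v$ exceeds both $3\deg v$ and $c_0$.

If $s$ were algebraic over $K_0$, all the sections $[\partial s]$ would be zero and would vanish on every divisor, contrary to Lemma \ref{le:few}. So $s$ is transcendental over $K_0$. If $K_0(s)$ were not algebraically closed in $K_{\C}$, the divisor supplied by Lemma \ref{le:many} would again contradict Lemma \ref{le:few}. This proves (1).

Let $x,y$ be as in (2). If $x$ were transcendental over $K_0(s)$, the triple $(s,x,y)$ would define an embedding as in Lemma \ref{le:bounded} with $\iota(U)=s$. This is impossible since $\deg s>c_0$. So $x$ is algebraic over $K_0(s)$, and it lies in $K_0(s)$ by (1). \qed

\section{Diophantine Bounds on the Order of a Pole at a Real Prime}
\label{sec:pole}
We can now tie the order of a pole to an integer variable.

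\begin{theorem}\label{thm:pole}
Let $\pp$ be a real prime of $K$. There are a Diophantine relation $\Pole_{\pp}\subseteq K\times\Z_{>0}$ and a function $b_{\pp}:\Z_{>0}\to\Z_{>0}$ such that for all $f\in K$ and $n\in\Z_{>0}$
\[
\ord_{\pp}f\geq -2n\quad\Longrightarrow\quad\Pole_{\pp}(f,n)\quad\Longrightarrow\quad\ord_{\pp}f\geq -b_{\pp}(n).
\]
\end{theorem}

\begin{notationassumptions}\hfill
\begin{itemize}
\item Let $t\in K$ be a uniformizer at $\pp$, and let $\tau,k,K_0,E_U$ be as in \ref{not:rigid}.
\item Let $P=\bigl(\tau,\ \tau(1+t)/(1-t)\bigr)$. Since $\tau+1=(1+t)^2/(1-t)^2$, this is a point of $E_U$. Both $E_U$ and $P$ are defined over $\Q(t,U)$.
\item Let $B=p/q$, with $p,q\in\R[V]$, be generic of an odd degree for which Theorem \ref{thm:rigid} holds. Let $\alpha$ be a real root of $p$.
\item Let $\qq\neq\pp$ be a real prime that is not a $k$-point of $X_k$. It exists because $X(\R)$ is uncountable. No non-zero element of $K_0$ has a zero or a pole at $\qq$, so evaluation at $\qq$ embeds $K_0$ into $\C$.
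\item Let $\beta\in\R$ be such that $B(\beta)$ is finite and transcendental over the image of $K_0$. All but countably many real numbers will do. Note that $\beta\neq\alpha$.
\item Let $\varepsilon:K_0(U)\to\C$ be the field embedding that extends evaluation at $\qq$ and sends $U$ to $B(\beta)$. It maps $\Q(t,U)$ into $\R$. Let $E_0$ and $P_0\in E_0(\R)$ be the images of $E_U$ and $P$ under $\varepsilon$.
\end{itemize}
\end{notationassumptions}

\begin{lemma}\label{le:node}
The point $P$ has infinite order. For $n\in\Z_{>0}$ put $\varphi_n=x(2nP)\in\Q(t)(U)$. There is an integer $b_{\pp}(n)\geq 2n$ such that $\ord_{\pp}\varphi_n(s)=2n$ for all $s\in K$ with $\ord_{\pp}s>b_{\pp}(n)$.
\end{lemma}
\begin{proof}
At $U=0$ the curve reduces to the nodal cubic $y^2=x^2(x+1)$ over $\Q(t)$. The multiplicative group is isomorphic to the group of smooth points of this cubic by
\[
z\longmapsto\left(\frac{4z}{(1-z)^2},\ \frac{4z(1+z)}{(1-z)^3}\right),
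\]
with inverse $z=(y-x)/(y+x)$. Moreover, reduction is a homomorphism on the points with smooth reduction (\cite[Propositions III.2.5 and VII.2.1]{Sil}). The point $P$ reduces to $z=t$, so $2nP$ reduces to $z=t^{2n}\neq 1$. Hence $2nP$ is non-zero, $\varphi_n$ is regular at $U=0$, and
\[
\varphi_n(0)=\frac{4t^{2n}}{(1-t^{2n})^2}
\]
has order $2n$ at $\pp$. The last assertion follows because $s\mapsto\varphi_n(s)$ is continuous at $0$ in the $\pp$-adic topology.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pole}]
Let $\Pole_{\pp}(f,n)$ say that $n\in\Z_{>0}$ and that there are $v,s,x,y\in K$ satisfying
\begin{gather}
v(\pp)=\alpha,\qquad v(\qq)=\beta,\qquad q(v)s=p(v),\label{eq:p1}\\
y^2=x^2(x+1)+s^{12}(x-\tau),\label{eq:p2}\\
x(\qq)=\varepsilon(\varphi_n),\label{eq:p3}\\
fs\in O_{\pp},\qquad fx\in O_{\pp}.\label{eq:p4}
\end{gather}
The point $P_0$ has infinite order, and $\varepsilon(\varphi_n)$ is the first coordinate of $2nP_0$. So this relation is Diophantine by Corollaries \ref{cor:values} and \ref{cor:constantmultiples}.

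We first examine \eqref{eq:p1}. It forces $v$ to be non-constant, so Theorem \ref{thm:rigid} applies to $s=B(v)$. It also gives $s(\qq)=B(\beta)$. For a non-zero polynomial $a\in K_0[U]$, the function $a(s)$ therefore takes the non-zero value $\varepsilon(a)$ at $\qq$. Consequently
\begin{equation}\label{eq:evaluate}
\varphi(s)(\qq)=\varepsilon(\varphi)\quad\mbox{for all }\varphi\in K_0(U).
\end{equation}

Suppose that $\Pole_{\pp}(f,n)$ holds. By \eqref{eq:p2} and Theorem \ref{thm:rigid}, we have $x=\varphi(s)$ for some $\varphi\in K_0(U)$. Equations \eqref{eq:p3} and \eqref{eq:evaluate} give $\varepsilon(\varphi)=\varepsilon(\varphi_n)$. Since $\varepsilon$ is injective, $x=\varphi_n(s)$. By Lemma \ref{le:node}, either $\ord_{\pp}s\leq b_{\pp}(n)$ or $\ord_{\pp}x=2n\leq b_{\pp}(n)$. In both cases \eqref{eq:p4} yields $\ord_{\pp}f\geq -b_{\pp}(n)$.

Now suppose that $\ord_{\pp}f\geq -2n$. By weak approximation choose $v\in K$ with $v(\qq)=\beta$ and $\ord_{\pp}(v-\alpha)>b_{\pp}(n)$, and put $s=B(v)$. Then \eqref{eq:p1} holds. Since $p(\alpha)=0$ and $q(\alpha)\neq 0$, we have $\ord_{\pp}s>b_{\pp}(n)\geq 2n$. The element $s$ is transcendental over $K_0$, so $U\mapsto s$ embeds $\Q(t,U)$ into $K$. Let $(x,y)$ be the image of $2nP$. Then \eqref{eq:p2} holds, and \eqref{eq:p3} follows from \eqref{eq:evaluate}. Finally, $\ord_{\pp}x=2n$ by Lemma \ref{le:node}, so \eqref{eq:p4} holds as well.
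\end{proof}

\section{Universal Definitions of Closed Subsets of Rings of Integral Functions}
\label{sec:main}
Here is the main theorem of the paper.

\begin{theorem}\label{thm:main}
Let $K$ be a formally real function field in one variable over $\R$, and let $\calS$ be a finite set of real primes of $K$. Then every closed subset $A$ of $O_{K,\calS}^{\ell}$ is universally definable over $K$. In particular, $O_{K,\calS}$ is universally definable over $K$, and $\R[t]$ is universally definable over $\R(t)$.
\end{theorem}
\begin{proof}
Let $b(n)=\max_{\pp\in\calS}b_{\pp}(n)$, with $b(n)=0$ if $\calS$ is empty, and put $A_n=A\cap L_{b(n)}^{\ell}$. Let $J$ be the set of tuples $(n,N,r,e,m_1,\ldots,m_{\ell})$ of positive integers such that no $(a_1,\ldots,a_{\ell})\in A_n$ satisfies $\Near(a_i,N,m_i,r,e)$ for all $i$. We claim that $\bar f\in K^{\ell}$ lies outside $A$ if and only if there are positive integers $n,N,r,e,m_1,\ldots,m_{\ell}$ with
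\begin{gather}
(n,N,r,e,m_1,\ldots,m_{\ell})\in J,\label{eq:m1}\\
\bigwedge_{i=1}^{\ell}\ \bigwedge_{\pp\in\calS}\Pole_{\pp}(f_i,n),\label{eq:m2}\\
\bigwedge_{i=1}^{\ell}\Near(f_i,N,m_i,r,e).\label{eq:m3}
\end{gather}
These conditions are Diophantine by Corollary \ref{cor:oracle}, Theorem \ref{thm:pole} and Proposition \ref{prop:near}, so the claim implies the theorem.

Suppose first that the conditions hold and that $\bar f\in A$. Then the $f_i$ have no poles outside $\calS$, and \eqref{eq:m2} places them in $L_{b(n)}$. Thus $\bar f\in A_n$, and \eqref{eq:m3} contradicts \eqref{eq:m1}.

Conversely, let $\bar f\notin A$. By Theorem \ref{thm:pole} we can satisfy \eqref{eq:m2} by taking $n$ large. Choose an effective divisor $G$ on $X$ whose Riemann--Roch space $W$ contains $L_{b(n)}$ and all the $f_i$. By Proposition \ref{prop:near}(1) there is a prime number $N$ such that $T_N$ misses the support of $G$ and has more than $\deg G$ elements. Evaluation on $T_N$ is then an injective linear map
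\[
W^{\ell}\longrightarrow(\R^{T_N})^{\ell}
\]
between finite-dimensional spaces. Since $A$ is closed, the image of $A_n$ is closed, and it does not contain the image of $\bar f$. Choose $e$ such that, in the maximum norm, every point in the image of $A_n$ is at distance greater than $2/e$ from the image of $\bar f$.

Take $r$ so large that $f_i(\qq)+r>0$ for all $i$ and all $\qq\in T_N$. By Proposition \ref{prop:near}(2) there are $m_1,\ldots,m_{\ell}$ satisfying \eqref{eq:m3}. If $\bar a\in A_n$ satisfied the same conditions, its image would be within $2/e$ of the image of $\bar f$, contrary to the choice of $e$. So \eqref{eq:m1} holds too.
\end{proof}

For subgroups the hypothesis of the theorem is also necessary.

\begin{theorem}\label{thm:groups}
Let $K$ and $\calS$ be as in Theorem \ref{thm:main}. An additive subgroup $A$ of $O_{K,\calS}^{\ell}$ is universally definable over $K$ if and only if it is closed.
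\end{theorem}
\begin{proof}
One direction is Theorem \ref{thm:main}. For the other, let $H(\bar T,\bar Y)$ be a Diophantine definition of $K^{\ell}\setminus A$, and fix $d$. Write the coordinate ring of a non-empty affine open subset of $X$ as an increasing union of finite-dimensional spaces $W_j$. Let $D_j$ be the set of $\bar f\in L_d^{\ell}$ for which $H(\bar f,\bar y)=0$ has a solution of the form $y_i=a_i/b$, with $a_i,b\in W_j$ and $b\neq 0$. After clearing denominators, the equation becomes a finite system of real polynomial equations in the coordinates of $\bar f,\bar a,b$. So $D_j$ is the projection of a locally closed subset of a Euclidean space, and hence a countable union of compact sets.

The complement of $A\cap L_d^{\ell}$ in $L_d^{\ell}$ is $\bigcup_jD_j$. Thus the group $\Gamma=A\cap L_d^{\ell}$ is a $G_{\delta}$ set. If $\gamma$ belongs to its closure $\overline{\Gamma}$, then $\Gamma$ and $\gamma+\Gamma$ are both dense $G_{\delta}$ subsets of $\overline{\Gamma}$. By the Baire category theorem they meet, and so $\gamma\in\Gamma$.
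\end{proof}

\begin{corollary}\label{cor:examples}
Let $K$ and $\calS$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item Every real vector subspace of $O_{K,\calS}$ is universally definable over $K$. In particular, this holds for every $\R$-subalgebra of $K$ generated by finitely many functions all of whose poles are real.
\item Every subset of $\Z[t]^{\ell}$ is universally definable over $\R(t)$. So are the graphs of differentiation and of composition on $\R[t]$.
\item The ring $\Q[t]$ is not universally definable over $\R(t)$.
\end{enumerate}
\end{corollary}
\begin{proof}
A subspace meets each $L_d$ in a subspace, and a subset of $\Z[t]^{\ell}$ meets each $L_d^{\ell}$ in a subset of a lattice. Differentiation and composition are continuous on polynomials of bounded degree. So the sets in (1) and (2) are closed. The group $\Q[t]$ is not closed.
\end{proof}

\section{Appendix}
We record here the facts about surfaces and elliptic curves that were used above.

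\subsection{Algebraic Surfaces}

\begin{lemma}[The Castelnuovo--Severi inequality]\label{le:hodge}
Let $C,G_1,G_2$ be divisors on a smooth projective complex surface, with $G_1^2=G_2^2=0$ and $G_1\cdot G_2=n>0$. Then $C^2\leq 2(C\cdot G_1)(C\cdot G_2)/n$.
\end{lemma}
\begin{proof}
The class $C'=C-\frac{C\cdot G_2}{n}G_1-\frac{C\cdot G_1}{n}G_2$ is orthogonal to $G_1$ and $G_2$, and $(G_1+G_2)^2>0$. By the Hodge index theorem (\cite[Theorem V.1.9]{Har}),
\[
0\geq (C')^2=C'\cdot C=C^2-2(C\cdot G_1)(C\cdot G_2)/n.\qedhere
\]
\end{proof}

\begin{lemma}\label{le:forms}
Equation \eqref{eq:curve} defines an elliptic curve over $K_0(U)$. The forms $\eta=dx\wedge dU/y$ and $U\eta$ are regular on any smooth projective model of the corresponding surface over $K_0$.
\end{lemma}
\begin{proof}
We may work over an algebraic closure of $K_0$. The substitution $U=1/U_1$, $x=x_1/U_1^6$, $y=y_1/U_1^9$ turns \eqref{eq:curve} into
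\[
y_1^2=x_1^3+U_1^6x_1^2+x_1-\tau U_1^6.
\]
The fiber at $U_1=0$ is smooth, and hence so is the generic fiber. If $x^3+x^2+b(x-\tau)$ had a triple root, it would equal $(x+1/3)^3$. This would force $\tau=-1/9$, whereas $\tau$ is non-constant. So every singular fiber is nodal.

The two equations therefore glue to a minimal Weierstrass model over the projective line. Such a model has only rational double points, and sections of its dualizing sheaf are regular $2$-forms on any resolution (\cite[Lecture III]{Mir}). Over the two charts of the line, this sheaf is generated by $\eta$ and by $\eta_1=dx_1\wedge dU_1/y_1$. Since $\eta=-U_1\eta_1$ and $U\eta=-\eta_1$, both forms are global sections. Finally, regular $2$-forms are birational invariants of smooth projective surfaces.
\end{proof}

\subsection{Independent Points on an Elliptic Curve}

\begin{lemma}\label{le:independent}
Let $E$ be the curve $y^2=x^3+1$. Let $a_1,\ldots,a_r$ be distinct real numbers, and let $n_1,\ldots,n_r$ be integers with $n_1\neq 0$. There are only finitely many $c\in\C$ for which some points $Q_j\in E(\C)$ with $x(Q_j)=a_j+c$ satisfy $\sum_jn_jQ_j=0$.
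\end{lemma}
\begin{proof}
Put $F_j(V)=(a_j+V)^3+1$. The number $e^{\pi i/3}-a_j$ is a simple root of $F_j$, and it is not a root of any other of these polynomials because the $a_j$ are real and distinct. So $F_1,\ldots,F_r$ are multiplicatively independent modulo squares in $\C(V)$, and the affine curve
\[
C:\quad y_j^2=F_j(V),\qquad j=1,\ldots,r,
\]
is irreducible. Consider the non-constant morphisms $R_j=(a_j+V,y_j)$ from $C$ to $E$. If there were infinitely many $c$ as in the statement, the morphism $\sum_jn_jR_j$ would vanish at infinitely many points of $C$, and hence identically. Changing the sign of $y_1$ and subtracting would give $2n_1R_1=0$. This is impossible, since $R_1$ is non-constant.
\end{proof}

\end{document}
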